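\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\bw}{\textstyle\bigwedge^{2}}

\begin{document}

\begin{abstract}
We prove that an almost strongly minimal theory with a thick sparse graph and a non-rigid abelian group has an $\aleph_1$-categorical cover without the canonical base property. This contains Blossier and Jimenez's theorem on Baudisch's Lie algebra, and it determines which CM-trivial theories with such a graph interpret a counterexample. It also gives, for every prime $p$, a structure without the canonical base property that is interpretable in an algebraically closed field of characteristic $p$. This refutes a conjecture of Hrushovski, Palac\'in and Pillay.
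\end{abstract}

\title{Sparse Graphs and Structures without the Canonical Base Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Much of geometric stability theory concerns the size of canonical bases. They are smallest in one-based theories, where $\Cb(\stp(a/b))$ is always algebraic over $a$. The next step in Pillay's ample hierarchy \cite{Pi00} is CM-triviality. It holds in Hrushovski's strongly minimal set \cite{Hr93} and in Baudisch's group \cite{Ba96}, and it excludes infinite fields.

The \emph{canonical base property} (CBP) relaxes one-basedness in another direction. It only asks that the type of $\Cb(\stp(a/b))$ over $a$ be almost internal to the types of Lascar rank one. It holds for finite rank types in differentially closed fields of characteristic zero \cite{PZ}, and was named in \cite{MP}.

Hrushovski, Palac\'in and Pillay \cite{HPP} found the first structure of finite rank without the CBP. It is a cover of an algebraically closed field of characteristic zero, on which derivations act as automorphisms. Loesch \cite{Lo} gave further covers of the same field. Blossier and Jimenez \cite{BJ} constructed derivations of the Lie algebra underlying Baudisch's group, and so obtained a CM-trivial counterexample. Loesch and Palac\'in \cite{LP} later found counterexamples among rings and groups, some of them CM-trivial.

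Two questions are singled out in \cite{BJ}. The first is a conjecture going back to \cite[Section 3.1]{HPP}: every structure interpretable in $\ACF_p$, for $p>0$, should have the CBP. The known constructions say nothing here, as a perfect field of characteristic $p$ has no nonzero derivation. The second is whether the CBP can fail in a structure interpreting no infinite group, for instance in one interpretable in Hrushovski's strongly minimal set.

In this article we replace derivations by a combinatorial condition. Roughly, a definable graph is \emph{sparse} if every finite set of non-algebraic vertices contains a vertex with boundedly many neighbours in that set. It is \emph{thick} if it has an edge neither of whose ends is algebraic over the other (Definition \ref{def-sparse}). Recall that a group is \emph{rigid} if it has only boundedly many connected definable subgroups.

\begin{thmA}
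Let $T$ be an almost strongly minimal theory with a thick sparse graph.
\begin{enumerate}
\item If $T$ interprets a non-rigid abelian group, then it interprets an $\aleph_1$-categorical structure without the CBP.
\item If $T$ is CM-trivial, then it interprets a (CM-trivial) structure without the CBP if and only if it interprets a non-rigid group.
\end{enumerate}
\end{thmA}

The hypotheses hold in Baudisch's Lie algebra, so the main theorem of \cite{BJ} is a special case. In fact they hold in every Lie algebra of the same shape whose number of relations grows at most linearly (Corollary \ref{cor-lie}). We use neither richness nor any detail of the collapse. The hypotheses also hold in $\ACF_p$, where the construction is explicit and disproves the conjecture.

\begin{thmB}
For every prime $p$, there is an $\aleph_1$-categorical structure in a finite language which is interpretable without parameters in $\ACF_p$ and does not have the CBP.
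\end{thmB}

The second question has a negative answer (Proposition \ref{prop-groups}). We need this for Theorem A(2), but it is only a short combination of results from \cite{Ch} and \cite{HPP}, in the spirit of \cite{PW} and \cite{PP}.

From \cite{HPP} and \cite{BJ} we keep the general plan: build a cover by torsors, and exhibit many automorphisms that fix the base. What changes is the source of the automorphisms. We put a torsor over each vertex of a graph, and impose one linear condition along each edge. Sparsity allows us to solve the resulting equations one vertex at a time. In characteristic $p$, sparsity comes from the fact that a finitely generated extension of positive transcendence degree is never perfect.

Section 2 gathers background. In Section 3 we construct sparse graphs, and in Section 4 we set up and solve the linear equations. Section 5 contains the covers and the proofs of both theorems. For Theorem B, one only needs Proposition \ref{prop-charp}, Subsection \ref{sub-sections} and Subsection \ref{sub-cover}.

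\section{Preliminaries}

Unless we say otherwise, $T$ is a countable almost strongly minimal theory, $M$ is its monster model, and $P$ is a strongly minimal set with $M\subseteq\acl(P)$. We work in $M^{\eq}$ and freely name countably many parameters. Interpretations may use parameters. Morley rank, denoted $\RM$, is finite and additive. Our reference for stability theory is \cite{Pi96}.

\subsection{Canonical bases and rigid groups}

A stationary type $\tp(c/A)$ is \emph{almost internal} to a family $\mathcal Q$ of partial types if there is $B\supseteq A$, independent from $c$ over $A$, such that $c$ is algebraic over $B$ and some realizations of members of $\mathcal Q$ based on $B$.

\begin{definition}
A superstable theory has the \emph{CBP} if, for all $a$ of finite Lascar rank and all $b$, the strong type of $\Cb(\stp(a/b))$ over $a$ is almost internal to the family of types of Lascar rank one.
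\end{definition}

Our counterexamples remain counterexamples after naming any small set of parameters.

A group type-definable over $A$ is \emph{rigid} if all its connected type-definable subgroups are type-definable over $\acl(A)$. Equivalently, there are only boundedly many such subgroups. In a totally transcendental theory all these groups are definable, and rigidity is invariant under isogeny.

\begin{fact}[{\cite[Theorem 2.5]{HPP}, see also \cite{PP}}]\label{fact-rigid}
In a stable theory, let $\mathcal Q$ be a family of partial types over $B$ such that all Galois groups relative to $\mathcal Q$ are rigid. If $\tp(b/B)$ is analysable in $\mathcal Q$, then $\Cb(\stp(a/Bb))\subseteq\acl(B,a,\mathcal Q)$ for every $a$.
\end{fact}

About these Galois groups, we only need to know that they are type-definable.

\begin{fact}[{\cite{Ch}, see \cite[Lemma 4.1]{MP}}]\label{fact-zoe}
In a superstable theory, let $a$ and $b$ have finite rank, and put $A=\acl(a)\cap\acl(b)$. Suppose $a$ is interalgebraic with $\Cb(\stp(b/a))$, and $b$ with $\Cb(\stp(a/b))$. Then there are types $r_1,\dots,r_k$ of Lascar rank one, each nonorthogonal to $A$, such that $\tp(b/A)$ is analysable in the family of their $A$-conjugates.
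\end{fact}

A stable theory is \emph{CM-trivial} if $\Cb(c/A)\subseteq\acl(\Cb(c/B))$ for all algebraically closed $A\subseteq B$ and all $c$ with $\acl(cA)\cap B=A$. We use this notion only through the following results.

\begin{fact}\label{fact-cm}
Let $T$ be CM-trivial. Every structure interpretable in $T$ is CM-trivial \cite{Nu}, and every connected group interpretable in $T$ is nilpotent \cite{Pi95}.
\end{fact}

\subsection{Endogenies}

Let $V$ be a \emph{minimal} group, that is, an infinite connected definable abelian group whose proper definable subgroups are finite. An \emph{endogeny} of $V$ is a definable subgroup $f\leq V\times V$ which projects onto the first factor and for which $f(0)=\{v:(0,v)\in f\}$ is finite. We view it as a multivalued map. By minimality, it either has finite image, or is surjective with finite kernel.

Endogenies can be added and composed. Call $f$ and $g$ equivalent if $f-g$ has finite image. The equivalence classes form a division ring $D$, the usual ring of quasi-endomorphisms. Each $z\in D$ has a unique connected representative $\Gamma_z$, which is itself a minimal group. We identify $z$ with the canonical parameter of $\Gamma_z$.

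\subsection{Baudisch's Lie algebra}

Consider a $2$-nilpotent graded Lie algebra $M=V\oplus W$ over a finite field $\mathbb F_q$, possibly with additional structure. Its bracket amounts to an alternating bilinear map $V\times V\to W$. For a subspace $A\leq V$, let $\Rel(A)$ be the kernel of the induced map $\bw A\to W$.

\begin{definition}\label{def-thin}
We call $M$ \emph{thin} if:
\begin{enumerate}[(i)]
\item $V$ is strongly minimal and $M$ has Morley rank $2$;
\item $[v,w]\neq0$ whenever $v,w\in V$ are linearly independent;
\item there is an integer $\kappa\geq1$ with $\dim\Rel(A)\leq\kappa\dim A$ for all finite-dimensional $A\leq V$.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite{Ba96,Ba09}, see \cite[Section 2.2]{BJ}}]\label{fact-baudisch}
Baudisch's collapsed Lie algebras $M_\mu$ are CM-trivial, and are thin with $\kappa=1$.
\end{fact}

Here (iii) just says that Baudisch's predimension is nonnegative.

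\begin{remark}\label{rem-thin}
Let $M$ be thin and $0\neq c\in V$. The map $[c,\cdot]:V\to W$ has kernel $\mathbb F_qc$. As $W$ has rank one, its image is the connected component $W^0$. So $M$ is almost strongly minimal, with $P=V$. Moreover, the graphs of the maps $[c,\cdot]$ are pairwise distinct connected subgroups of $V\times W$. This abelian group is therefore not rigid.
\end{remark}

\section{Constructing Sparse Graphs}

A \emph{graph} is a definable set $X\subseteq P^n$, or in some other sort when we say so, with a definable symmetric irreflexive relation $\sim$. The parameters defining it are named.

\begin{definition}\label{def-sparse}
A graph is \emph{$d$-sparse} if, for every small algebraically closed $C\subseteq M^{\eq}$ and every finite $Z\subseteq X$ not contained in $C$, some $z\in Z\setminus C$ has at most $d$ neighbours in $Z$. It is \emph{sparse} if this holds for some $d$. It is \emph{thick} if there is an edge $a\sim b$ with $a\notin\acl(b)$ and $b\notin\acl(a)$.
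\end{definition}

Both properties survive naming parameters. Sparsity is a relative form of what graph theorists call bounded degeneracy. It is often easier to check by counting edges. Let $e(Z/C)$ be the number of edges inside $Z$ having at least one end outside $C$.

\begin{lemma}\label{lem-count}
Let $X$ be a graph, in any sort.
\begin{enumerate}
\item If $X$ is $d$-sparse, then $e(Z/C)\leq d\,|Z\setminus C|$ for all finite $Z$ and small algebraically closed $C$. Conversely, this inequality implies that $X$ is $2d$-sparse.
\item If every finite $Z\subseteq X$ spans at most $d\,|Z|$ edges, then $X$ is $2d$-sparse.
\item Let $\rho\subseteq X\times X'$ be a definable relation projecting onto both factors, with finite fibres on both sides. Join distinct $x',y'\in X'$ if they are $\rho$-related to adjacent vertices of $X$. If $X$ is thick and sparse, so is $X'$.
\end{enumerate}
\end{lemma}

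\begin{proof}
(1) For the inequality, remove the vertices of $Z\setminus C$ one at a time. For the converse, the degrees in $Z$ of the vertices of $Z\setminus C$ add up to at most $2e(Z/C)$.

(2) Take $k$ independent conjugates of $Z$ over $C$. They are disjoint outside $C$, so $k\,e(Z/C)\leq d\,(k|Z\setminus C|+|Z\cap C|)$. Let $k$ tend to infinity and apply (1).

(3) Related elements are interalgebraic, so thickness is preserved. Suppose $X$ is $d$-sparse and the fibres of $\rho$ have size at most $k$. Given a finite $Z'\subseteq X'$, let $Z$ be its preimage in $X$. Then
\[e(Z'/C)\leq k^2e(Z/C)\leq k^2d\,|Z\setminus C|\leq k^3d\,|Z'\setminus C|,\]
and we apply (1) again.
\end{proof}

\subsection{Fields of positive characteristic}

Let $K$ be a saturated algebraically closed field of characteristic $p>0$. Join distinct $a=(a_0,a_1,a_2)$ and $b=(b_0,b_1,b_2)$ in $K^3$ when
\begin{equation}\label{eq-graph}
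b_2^p=a_0+a_1b_1^p+a_2b_1^{2p}\qquad\text{and}\qquad a_2^p=b_0+b_1a_1^p+b_2a_1^{2p}.
\end{equation}

\begin{prop}\label{prop-charp}
This graph is thick and $2$-sparse. Distinct neighbours $b$ of a given vertex have distinct coordinates $b_1$.
\end{prop}

\begin{proof}
Given $a$ and $b_1$, the first equation has a unique solution $b_2$, and then the second has a unique solution $b_0$. This proves the last assertion. Taking $a_0,a_1,a_2,b_1$ algebraically independent, we get an edge of transcendence degree $4$. Each end has transcendence degree at most $3$, so the graph is thick.

Let $k$ be an algebraically closed subfield of $K$, and let $Z\subseteq K^3$ be finite. Suppose every $a\in Z\setminus k^3$ has at least three neighbours in $Z$. We must show that $Z\subseteq k^3$. Let $L$ be the field generated over $k$ by the coordinates of the elements of $Z$.

Take $a\in Z\setminus k^3$, and write the first equation of \eqref{eq-graph} for three of its neighbours $b\in Z$. This is a linear system in $a_0,a_1,a_2$. Its matrix is a Vandermonde matrix with three distinct nodes $b_1^p$, hence is invertible. Its coefficients and constant terms lie in the subfield $L^p$ of $p$-th powers. Therefore $a_0,a_1,a_2\in L^p$.

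Since $k=k^p$, all generators of $L$ lie in $L^p$, so $L=L^p$. But $L$ is finitely generated over the perfect field $k$, so $[L:L^p]=p^{\operatorname{trdeg}(L/k)}$. Hence $L=k$.
\end{proof}

\subsection{Thin Lie algebras}

In a Lie algebra, the relations attached to different edges can be linearly dependent. The predimension inequality therefore does not bound the number of edges directly, and the graph has to be chosen with some care.

\begin{prop}\label{prop-lie}
Every thin Lie algebra has a thick sparse graph.
\end{prop}

\begin{proof}
Put $r=2\kappa$ and name linearly independent $e_1,\dots,e_r\in V$. The vertices are the tuples $(x_0,\dots,x_r)\in V^{r+1}$ with $x_1,\dots,x_r$ nonzero. Join distinct $x$ and $y$ when
\[[x_j,y_j]=[e_j,x_0-y_0]\qquad\text{for }j=1,\dots,r.\]
Exchanging $x$ and $y$ changes the sign of both sides, so this is symmetric.

Let $x$ be generic, and let $y_0$ be generic over $x$. By Remark \ref{rem-thin} we can solve for $y_1,\dots,y_r$, and the solutions are nonzero because $x_0-y_0\notin\mathbb F_qe_j$. This edge has rank at least $r+2$, so the graph is thick.

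Let $m=4r^2+2$. By Lemma \ref{lem-count}(2), it is enough to show that every nonempty finite set $Z$ of vertices contains a vertex with fewer than $q^{m+2r}$ neighbours in $Z$. Suppose some $Z$ does not. Define
\begin{align*}
A_0&=\langle e_1,\dots,e_r\rangle, & A_j&=A_0+\langle x_j:x\in Z\rangle\quad(1\leq j\leq r),\\
A'&=A_1+\dots+A_r, & A&=A'+\langle x_0-y_0: x,y\in Z,\ x\sim y\rangle.
\end{align*}
Let $n=\max_j\dim(A_j/A_0)$, so that $\dim A'\leq r(n+1)$. Each edge of $Z$ gives the elements
\[\theta_j(x,y)=x_j\wedge y_j-e_j\wedge(x_0-y_0)\in\Rel(A).\]
We estimate $\dim\Rel(A)$ in two ways.

\emph{Upper bound.} Let $s=\dim(A/A')$, and choose $s$ edges whose differences $x_0-y_0$ form a basis of $A$ over $A'$. The $rs$ elements $\theta_j(x,y)$ attached to these edges are linearly independent modulo $\bw A'$. So $2\kappa s\leq\dim\Rel(A)\leq\kappa(\dim A'+s)$. This gives $s\leq\dim A'$, and then
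\begin{equation}\label{eq-upper}
\dim\Rel(A)\leq2\kappa\dim A'\leq r^2(n+1).
\end{equation}

\emph{Lower bound.} Fix $j$ with $\dim(A_j/A_0)=n$, and write a bar for classes modulo $A_0$. The map $\bw A\to\bw(A/A_0)$ sends $\theta_j(x,y)$ to $\bar x_j\wedge\bar y_j$. Let $\Omega\leq\bw(A_j/A_0)$ be the span of these images. Then $\dim\Omega\leq\dim\Rel(A)$.

Given $x$ and the coordinate $y_j$ of a neighbour $y$, there are at most $q$ choices for $y_0$, and then at most $q$ choices for each other coordinate. So at most $q^r$ neighbours of $x$ share the same $y_j$, and at most $q^{2r}$ share the same $\bar y_j$. Hence, for each $x\in Z$, the vectors $\bar y_j$ given by its neighbours in $Z$ span a space of dimension at least $m$. In particular $n\geq1$.

Choose a basis $v_1,\dots,v_n$ of $A_j/A_0$ among the $\bar x_j$ with $x\in Z$. For each $i$, the space $\Omega$ contains a subspace $\Omega_i\leq v_i\wedge(A_j/A_0)$ of dimension at least $m-1$. Order the monomials $v_i\wedge v_l$, $i<l$, in any way. The dimension of a subspace is the number of distinct leading monomials of its nonzero elements. The leading monomials of $\Omega_i$ all involve $v_i$, and a monomial involves only two basis vectors. Thus
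\[\dim\Rel(A)\geq\dim\Omega\geq\frac{n(m-1)}2>2r^2n\geq r^2(n+1),\]
which contradicts \eqref{eq-upper}.
\end{proof}

\section{Constructing Sections}

\subsection{Free systems and their sections}\label{sub-sections}

We now attach linear conditions to the edges of a graph. Their solutions will play the role that derivations play in \cite{HPP} and \cite{BJ}.

\begin{definition}
A \emph{$k$-free system} on a graph $X$ consists of a definable abelian group $G$ and a uniformly definable family of subgroups $H_{xy}=H_{yx}$ of infinite index in $G$, indexed by the edges, with the following property. For every vertex $x$ and distinct neighbours $y_1,\dots,y_r$ of $x$ with $r\leq k$, the natural map
\[G\longrightarrow G/H_{xy_1}\times\dots\times G/H_{xy_r}\]
is surjective.

A \emph{section} over $Z\subseteq X$ is a function $F:Z\to G$, not necessarily definable, such that $F(x)-F(y)\in H_{xy}$ for every edge $x\sim y$ inside $Z$. It is \emph{global} if $Z=X$.
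\end{definition}

\begin{example}\label{ex-charp}
On the graph \eqref{eq-graph}, let $G=K[t]_{\leq2}\cong K^3$ be the group of polynomials of degree at most $2$, and put
\[H_{ab}=\{u\in G:u(a_1+b_1)=0\}.\]
By Proposition \ref{prop-charp}, distinct neighbours $b$ of $a$ give distinct points $a_1+b_1$. By Lagrange interpolation, this system is $3$-free.
\end{example}

\begin{prop}\label{prop-extend}
Consider a $(d+1)$-free system on a $d$-sparse graph $X$. Let $C$ be small and algebraically closed, and let $b\in X\setminus C$. Suppose $g\in G$ belongs to $H_{by}$ for every neighbour $y\in C$ of $b$. Then there is a global section $F$ which vanishes on $X\cap C$ and satisfies $F(b)=g$.
\end{prop}

\begin{proof}
Call a partial function $F$ from $X$ to $G$ \emph{good} if, for every finite $Z\subseteq X$, some section over $Z$ agrees with $F$ on $Z\cap\operatorname{dom}F$. Let $X_0=(X\cap C)\cup\{b\}$. Let $F_0$ be $0$ on $X\cap C$ and $g$ at $b$. By hypothesis, $F_0$ is a section over $X_0$.

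We show that $F_0$ is good, by induction on $|Z|$. If $Z\subseteq X_0$, there is nothing to do. Otherwise, sparsity applied to $Z\setminus\{b\}$ gives $z\in Z\setminus X_0$ with at most $d+1$ neighbours in $Z$. Take a suitable section $F$ over $Z\setminus\{z\}$. By freeness, there is an element of $G$ congruent to $F(y)$ modulo $H_{zy}$ for all these neighbours $y$. Use it as $F(z)$.

By Zorn's lemma, $F_0$ extends to a maximal good function $F$. Let $x\in X$. For each finite $Z\ni x$, consider the values at $x$ of the sections over $Z$ that agree with $F$. They form a coset of a definable subgroup of $G$, and these cosets decrease as $Z$ grows. By the descending chain condition they have a common element. Giving $x$ this value keeps $F$ good, so $x\in\operatorname{dom}F$. Thus $F$ is total, and a total good function is a global section.
\end{proof}

\subsection{Interpolation in non-rigid groups}

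For Theorem A we need a substitute for Lagrange interpolation when there is no field. We will evaluate noncommutative words in a family of endogenies.

\begin{lemma}\label{lem-family}
If $T$ interprets a non-rigid abelian group, then there are a minimal group $V$, a strongly minimal set $Y$, and a uniformly definable family $(f_c)_{c\in Y}$ of pairwise inequivalent endogenies of $V$.
\end{lemma}

\begin{proof}
Let $G$ be a connected non-rigid abelian group of least rank, and let $V\leq G$ be a minimal subgroup. Then $V\neq G$, and $G/V$ is rigid. So there is an unbounded family $\mathcal H$ of proper connected subgroups $H$ of $G$, all with the same sum $H+V$. This sum is not rigid, so it equals $G$. For $H\in\mathcal H$, the group $H\cap V$ is then finite, and $G/H$ is isogenous to $V$.

Fix $H_0\in\mathcal H$. It is infinite and rigid, so unboundedly many $H\in\mathcal H$ give the same group $L=(H\cap H_0)^0$. Then $G/L$ is not rigid, so $L=0$. For such an $H$, the map $H_0\to G/H$ has finite kernel and minimal target, so it is an isogeny. Hence $H_0$ is isogenous to $V$, and $G$ to $V\times V$.

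Thus $V\times V$ is not rigid. Apart from $0$, $0\times V$ and $V\times V$, its connected subgroups are endogenies. Take one whose canonical parameter $c$ is not algebraic over the parameters of $V$. Distinct realizations of $\tp(c)$ define inequivalent endogenies, that is, endogenies with surjective difference. By compactness, this holds on an infinite definable set. Let $Y$ be a strongly minimal subset of it.
\end{proof}

Fix such data, defined over a countable model $M_0$. We also write $f_c$ for its class in the division ring $D$. The next proof is a variant of the rank computation behind Zilber's field theorem.

\begin{lemma}\label{lem-central}
If $z\in D$ commutes with $f_c$ for all $c\in Y(M_0)$, then it commutes with $f_c$ for all $c\in Y$.
\end{lemma}

\begin{proof}
Work over $M_0$. For any $z\in D$, the set of $c\in Y$ such that $f_c$ commutes with $z$ is $z$-definable, hence finite or cofinite. Let $D_0$ be the set of $z$ for which it is cofinite. This is an invariant additive subgroup of $D$.

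We first show that $\RM(z)\leq\RM(V)$ for all $z\in D_0$. Let $(x,x')$ be generic in $\Gamma_z$ over $z$, and let $c\in Y$ be generic over $z,x,x'$. Then $f_c\neq0$ and $f_czf_c^{-1}=z$ in $D$. Consider the group
\[\Lambda=\{(v,v',w,w'):(v,v')\in\Gamma_z,\ w\in f_c(v),\ w'\in f_c(v')\}.\]
Its connected component projects onto $\Gamma_z$ in the first two coordinates. In the last two, it projects onto the connected representative of $f_czf_c^{-1}$, which is $\Gamma_z$ again. So there is $(y,y')\in\Gamma_z$ with $y\in f_c(x)$ and $y'\in f_c(x')$. Being algebraic over $c,x,x'$, the pair $(y,y')$ is independent from $z$ over $x,x'$.

Suppose $y\in\acl(x,x')$. Then $y\in f_{c'}(x)$ for a second generic $c'$, independent from $c,z,x,x'$. So $x$ lies in the finite kernel of $f_c-f_{c'}$. This is absurd, as $x$ is not algebraic over $c,c'$. Hence $\stp(y,y'/x,x')$ is not algebraic.

If $z_1$ is conjugate to $z$ over $\acl(x,x')$, the nonforking extension of this type to $z,z_1$ lies in $\Gamma_z\cap\Gamma_{z_1}$. The intersection is therefore infinite, and $z_1=z$ by minimality of these groups. Thus $z\in\acl(x,x')$, and
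\[\RM(z)+\RM(V)=\RM(z,x,x')=\RM(x,x')\leq2\RM(V).\]
This proves the bound.

Now let $z$ be as in the statement. As $Y(M_0)$ is infinite, $z\in D_0$. Let $c\in Y\setminus M_0$. Choose $z'\in D_0$ of maximal rank, independent from $z,c$. The element $z+z'\in D_0$ is interalgebraic with $z'$ over $z,c$. By maximality, it is also independent from $z,c$. So $c$ is generic over $z'$, and generic over $z+z'$. Then $f_c$ commutes with both, hence with $z$.
\end{proof}

\begin{prop}\label{prop-interpolate}
For all $n,k\geq1$, there are $m$ and a uniformly definable family $(H_t)_{t\in Y^n}$ of subgroups of infinite index in $V^m$ such that
\[V^m\longrightarrow V^m/H_{t^1}\times\dots\times V^m/H_{t^k}\]
is surjective for all distinct $t^1,\dots,t^k\in Y^n$.
\end{prop}

\begin{proof}
Consider words whose letters are $n$ variables and the elements of $Y(M_0)$. At a point $t=(t_1,\dots,t_n)\in Y^n$, evaluate the $j$-th variable to $f_{t_j}$, and a constant letter $c$ to $f_c$. By composition, each word $w$ gives an endogeny $w(t)$, uniformly definable in $t$. The empty word gives the identity.

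For a finite list of words $w_1,\dots,w_m$ containing the empty word, let $\Theta_t$ be the finite group $\sum_jw_j(t)(0)$. We obtain a surjective homomorphism
\[\lambda_t:V^m\to V/\Theta_t,\qquad u\mapsto\sum_jw_j(t)(u_j).\]
Say that the list \emph{separates} $t^1,\dots,t^k$ if $(\lambda_{t^1},\dots,\lambda_{t^k})$ is surjective. This condition on $t^1,\dots,t^k$ is definable over $M_0$, and it is preserved when the list is enlarged. If every tuple of distinct points is separated by some list, then by compactness one list separates them all, and we can take $H_t=\ker\lambda_t$.

So fix distinct $t^1,\dots,t^k$. We claim that there is no nontrivial relation
\begin{equation}\label{eq-rel}
\sum_{i=1}^kz_i\,w(t^i)=0\quad\text{for all words }w,
\end{equation}
with coefficients $z_i\in D$. We argue as in Dedekind's lemma on characters. Take a relation with as few nonzero coefficients as possible. We may assume $z_1=1$. The empty word shows that $z_{i_0}\neq0$ for some $i_0\neq1$.

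Let $\ell$ be a letter. Apply \eqref{eq-rel} to $\ell w$, and subtract \eqref{eq-rel} for $w$, multiplied on the left by $\ell(t^1)$. We get a relation with coefficients $z_i\ell(t^i)-\ell(t^1)z_i$. It has smaller support, so all these coefficients vanish. For constant letters, this says that $z_{i_0}$ commutes with $f_c$ for $c\in Y(M_0)$. By Lemma \ref{lem-central}, it commutes with every $f_c$. For the $j$-th variable, we then get
\[z_{i_0}f_{t^{i_0}_j}=f_{t^1_j}z_{i_0}=z_{i_0}f_{t^1_j}.\]
So $t^{i_0}_j=t^1_j$ for all $j$, a contradiction. The claim follows.

Consequently, the columns $(w(t^i))_{i\leq k}$ span $D^k$ as a right vector space. For a suitable finite list, the matrix $(w_j(t^i))$ thus has a right inverse over $D$. Applying this inverse to elements of $V^k$ shows that $(\lambda_{t^1},\dots,\lambda_{t^k})$ is surjective up to a fixed finite group. Its image has finite index in a connected group, so it is surjective.
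\end{proof}

\section{Covers without the CBP}

\subsection{The cover of a free system}\label{sub-cover}

Let $(G,(H_{xy}))$ be a free system on a graph $X$, with all parameters named. We define a structure $N$ with two sorts. One is $M$, with its full structure. The other is $S=X\times G$, equipped with:
\begin{itemize}
\item the projection $\pi:S\to X$;
\item the action of $G$ given by $g*(x,u)=(x,u+g)$;
\item the relation $R$ which holds of $(x,u)$ and $(y,v)$ when $x\sim y$ and $u-v\in H_{xy}$.
\end{itemize}

This structure is interpretable in $M$, so it is saturated and $\omega$-stable of finite rank. The set $P$ is strongly minimal in $N$. Suppose two models $N_1\preceq N_2$ have the same points in $P$. Then they have the same first sort. Each fibre of $\pi$ is a $G$-torsor with a point in $N_1$, so $N_1=N_2$. It follows that $N$ is $\aleph_1$-categorical. In particular, every type of rank one is nonorthogonal to $P$, and almost internality to such types means almost internality to $P$.

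For a global section $F$, let $\sigma_F$ be the identity on $M$, and let
\[\sigma_F(x,u)=(x,u+F(x))\]
on $S$. This map preserves $\pi$ and the action. It preserves $R$ because $F(x)-F(y)\in H_{xy}$ along edges. So $F\mapsto\sigma_F$ is an action of the group of global sections by automorphisms of $N$.

\begin{theorem}\label{thm-cover}
If $X$ is thick and $d$-sparse, and the system is $(d+1)$-free, then $N$ does not have the CBP, over any small set of parameters.
\end{theorem}

\begin{proof}
Model-theoretic notions refer to $N$, except that $\acl_M$ denotes algebraic closure in $M^{\eq}$. Note that $\acl(B)\subseteq\acl_M(B)$ for every $B\subseteq N^{\eq}$.

Let $A$ be a small set of parameters. Take an edge $a\sim b$ witnessing thickness, independent from $A$ in the sense of $M$. Put $\hat a=(a,0)$ and $\hat b=(b,0)$. Then
\begin{equation}\label{eq-config}
R(\hat a,\hat b),\qquad a=\pi(\hat a)\notin\acl(A\hat b),\qquad b=\pi(\hat b)\notin\acl(A\hat a).
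\end{equation}
Let $\mathbf p(\xi)$ be the global nonforking extension of $\stp(\hat a/A\hat b)$, and let $c$ be its canonical base. We show that $\stp(c/A\hat a)$ is not almost $P$-internal.

Suppose it is. Then there is a small model $B$ containing $A\hat a$, independent from $\hat bc$ over $A\hat a$, with $c\in\acl(B,P)$. Let $C=\acl_M(B)$. Since $b\notin\acl(B)$ and $C$ is small, some automorphism of $N$ over $B$ moves $b$ outside $C$. Replace $\hat b$, $b$, $\mathbf p$ and $c$ by their images. This preserves \eqref{eq-config} and the condition $c\in\acl(B,P)$. So we may assume $b\notin C$.

By sparsity, $b$ has at most $d$ neighbours in $C$, say $y_1,\dots,y_r$. Consider
\[G_0=\bigcap_{i\leq r}H_{by_i}\qquad\text{and}\qquad G_1=\{g\in G:\ \mathbf p(\xi)\vdash g\in H_{b\,\pi(\xi)}\},\]
where $G_0=G$ if $r=0$. Both are definable subgroups of $G$, the second by definability of $\mathbf p$.

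Let $\Phi$ be the group of global sections vanishing on $X\cap C$. By Proposition \ref{prop-extend}, evaluation at $b$ maps $\Phi$ onto $G_0$. For $F\in\Phi$, the automorphism $\sigma_F$ fixes $P$ pointwise. It also fixes $B$ pointwise, because $\pi(B\cap S)\subseteq C$. Hence the stabilizer of $c$ has finite index in $\Phi$.

If $F$ is in this stabilizer, then $\sigma_F$ fixes $\mathbf p$. So $\mathbf p$ contains both $R(\xi,\hat b)$ and $R(\xi,F(b)*\hat b)$, which gives $F(b)\in G_1$. Thus $G_0\cap G_1$ has finite index in $G_0$, and $G_0^0\leq G_1$.

Take a small model $B'$ containing $A,\hat b,y_1,\dots,y_r$. Let $g$ be generic in $G_0^0$ over $B'$, let $\hat a'$ realize $\mathbf p|B'g$, and put $a'=\pi(\hat a')$. Then $g\in H_{ba'}$, as $g\in G_1$. By symmetry of independence, $g$ is generic in $G_0^0$ over $B'a'$. Therefore $G_0^0\leq H_{ba'}$, and $G_0$ has finite image in $G/H_{ba'}$.

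On the other hand, $a'\notin B'$ by \eqref{eq-config}. So $y_1,\dots,y_r,a'$ are at most $d+1$ distinct neighbours of $b$. By freeness, $G_0$ maps onto the infinite group $G/H_{ba'}$. This is a contradiction.
\end{proof}

We can now prove Theorem B, in an explicit form.

\begin{theorem}\label{thm-charp}
Let $K$ be an algebraically closed field of characteristic $p>0$. Let $N_p$ consist of the field $K$ and the sort $S=K^3\times K[t]_{\leq2}$, with the projection to $K^3$, the translation action of $K[t]_{\leq2}$, and the relation
\[R\big((a,u),(b,v)\big)\iff a\neq b,\ \text{ \eqref{eq-graph} holds, and }\ u(a_1+b_1)=v(a_1+b_1).\]
Then $N_p$ is interpretable without parameters in $K$, is $\aleph_1$-categorical, and does not have the CBP.
\end{theorem}

\begin{proof}
We may assume $K$ is saturated. The graph is thick and $2$-sparse by Proposition \ref{prop-charp}, and the system is $3$-free by Example \ref{ex-charp}. Apply Theorem \ref{thm-cover}.
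\end{proof}

\begin{cor}
A structure interpretable in an algebraically closed field is one-based if and only if every structure it interprets has the CBP.
\end{cor}

\begin{proof}
If it is not one-based, it interprets an algebraically closed field \cite{CHY}. It then interprets a structure without the CBP, by \cite{HPP} in characteristic zero and by Theorem \ref{thm-charp} otherwise. Conversely, one-basedness in finite rank is inherited by interpretable structures \cite{EPP}, and it implies the CBP.
\end{proof}

\subsection{The general case}

The next result is Theorem A(1).

\begin{theorem}\label{thm-general}
Suppose $T$ has a thick sparse graph and interprets a non-rigid abelian group. Then $T$ interprets an $\aleph_1$-categorical structure without the CBP. This structure is CM-trivial if $T$ is.
\end{theorem}

\begin{proof}
Let $V$ and $Y$ be given by Lemma \ref{lem-family}. The strongly minimal sets $P$ and $Y$ are nonorthogonal. So, after naming parameters, there is a definable relation between them with finite fibres on both sides, which projects onto $P$. Apply it coordinatewise to our graph. By Lemma \ref{lem-count}(3), we obtain a thick graph $X\subseteq Y^n$ which is $d$-sparse for some $d$.

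Proposition \ref{prop-interpolate}, applied to $Y^{2n}$ with $k=2(d+1)$, gives subgroups $H_t$ of $G=V^m$. For an edge $x\sim y$, put
\[H_{xy}=H_{(x,y)}\cap H_{(y,x)}.\]
If $y_1,\dots,y_r$ are distinct neighbours of $x$, the $2r$ tuples $(x,y_i)$ and $(y_i,x)$ are distinct. So this system is $(d+1)$-free. We conclude by Theorem \ref{thm-cover} and Fact \ref{fact-cm}.
\end{proof}

\begin{cor}\label{cor-lie}
Every thin Lie algebra interprets an $\aleph_1$-categorical structure without the CBP, which is CM-trivial if the Lie algebra is.
\end{cor}

\begin{proof}
Combine Remark \ref{rem-thin}, Proposition \ref{prop-lie} and Theorem \ref{thm-general}.
\end{proof}

By Fact \ref{fact-baudisch}, the case of Baudisch's Lie algebra is the existence theorem of \cite{BJ}.

It remains to see that a non-rigid group is needed. The point of the following argument is to reduce to a family of types over a single base set, so that Fact \ref{fact-rigid} applies.

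\begin{prop}\label{prop-groups}
Any superstable theory without the CBP has a non-rigid type-definable group, and so interprets an infinite group. In particular, every structure interpretable in Hrushovski's strongly minimal set has the CBP.
\end{prop}

\begin{proof}
Suppose all type-definable groups are rigid. Let $a$ have finite rank and let $b=\Cb(\stp(a/b))$. Put $a'=\Cb(\stp(b/a))$ and $A=\acl(a)\cap\acl(b)$. As $a$ and $b$ are independent over $a'$, we have $A=\acl(a')\cap\acl(b)$, and $b$ is interalgebraic with $\Cb(\stp(a'/b))$. So Fact \ref{fact-zoe} applies to $a'$ and $b$, and gives types $r_1,\dots,r_k$.

Each $r_i$ has rank one and is nonorthogonal to $A=\acl(A)$, so all its $A$-conjugates are nonorthogonal to each other. Choose a model $B\supseteq A$, independent from $ab$ over $A$, on which some conjugate of each $r_i$ is based. Let $\mathcal Q$ consist of the nonforking extensions to $B$ of these conjugates. Then $\tp(b/B)$ is analysable in $\mathcal Q$. Also $\Cb(\stp(a/Bb))=b$, so Fact \ref{fact-rigid} gives $b\in\acl(B,a,\mathcal Q)$. Since $b$ is independent from $B$ over $a$, the type $\stp(b/a)$ is almost $\mathcal Q$-internal. Thus the CBP holds.

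A non-rigid group is infinite, and in a stable theory every type-definable group is contained in a definable one. Finally, Hrushovski's strongly minimal set interprets no infinite group \cite{Hr93}.
\end{proof}

We finish with Theorem A(2).

\begin{theorem}
Let $T$ be CM-trivial, with a thick sparse graph. The following are equivalent:
\begin{enumerate}
\item $T$ interprets a structure without the CBP;
\item $T$ interprets a non-rigid group;
\item $T$ interprets a CM-trivial $\aleph_1$-categorical structure without the CBP.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The interpreted structure is totally transcendental, so by Proposition \ref{prop-groups} it has a definable group with unboundedly many connected definable subgroups. These are pairwise non-commensurable. Their connected components in the sense of $T$ are therefore distinct, and (2) follows.

Assume (2), and let $G$ be connected and non-rigid. It is nilpotent by Fact \ref{fact-cm}. If it is abelian, Theorem \ref{thm-general} gives (3). Otherwise, let $G'=[G,G]$ and $G_3=[G,G']$. The commutator induces homomorphisms
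\[[g,\cdot]:G/G'\to G'/G_3\qquad(g\in G),\]
not all trivial. They are parametrized by the quotient of $G$ by a proper definable subgroup, which is infinite since $G$ is connected. Their graphs show that the abelian group $G/G'\times G'/G_3$ is not rigid, and Theorem \ref{thm-general} applies again.

Clearly (3) implies (1).
\end{proof}

\begin{remark}
We do not know whether the graph can be removed from the hypotheses of Theorem A. It could be if every almost strongly minimal theory that is not one-based had a thick sparse graph. In that case, every CM-trivial almost strongly minimal group that is not abelian-by-finite would interpret a structure without the CBP.
\end{remark}

\end{document}
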